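# Linked systems of symmetric designs beyond Menon parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron introduced linked systems of symmetric designs in 1972. All previously known nontrivial examples with at least three fibres have Menon parameters. We prove that systems with any prescribed number of fibres exist with McFarland parameters, for every odd prime power, and with Spence parameters, in every sufficiently large dimension. We also give explicit three-fibre systems with Davis–Jedwab parameters, the smallest being $(320,88,24)$. The last two families are the first "pessimistic" linked systems. Finally, we construct linking systems of difference sets in groups that are not 2-groups.

## 1. Introduction

A *linked system of symmetric designs* $\mathrm{LSSD}(v,k,\lambda;w)$ with $w\ge3$ *fibres* is a family of $v\times v$ $(0,1)$-matrices $A_{ij}=A_{ji}^{\top}$ ($1\le i\ne j\le w$) such that, for some constants $\mu,\nu$ and all distinct $i,j,h$,
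$$A_{ij}A_{ij}^{\top}=(k-\lambda)I+\lambda J,\qquad A_{ij}A_{jh}=\mu A_{ih}+\nu(J-A_{ih}).$$
We always assume $1<k<v-1$. These systems were introduced by Cameron [3]. They correspond to three-class $Q$-antipodal $Q$-polynomial association schemes [5]. Following Kodalen [12], a system is *optimistic* if $(2k-v)(\mu-\nu)>0$ and *pessimistic* if $(2k-v)(\mu-\nu)<0$.

### Previous results

To my knowledge, every system constructed so far has *Menon parameters* $(4u^2,\,2u^2\pm u,\,u^2\pm u)$ and is optimistic.

* The Kerdock systems of Goethals and Cameron–Seidel [4] have $v=4^t$ and $w=v/2$.
* Davis, Martin and Polhill [7], and Jedwab, Li and Simon [9], obtained further systems from difference sets in 2-groups.
* Kodalen [12] obtained Menon systems in which $v$ is not a power of 2. He also showed that most known families of symmetric designs cannot be linked.

The families of McFarland [14], Spence [17] and Davis–Jedwab [6] pass the integrality conditions. However, Jedwab, Li and Simon proved that the McFarland construction with $q>2$ and the Spence construction give no linking systems of difference sets. They call the existence of such linking systems in non-2-groups "an important open question" [9].

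Kharaghani and Suda obtained other parameters by changing the axioms. In [10] they link group divisible designs (see also [16]). In [11] they treat designs with McFarland parameters, but the products $A_{ij}A_{jh}$ then take three values instead of two.

### New results

Write $[e]=(q^e-1)/(q-1)$.

**Theorem A (McFarland parameters).** Let $q$ be an odd prime power and $w\ge3$. For all sufficiently large $d$ there is an $\mathrm{LSSD}(v,k,\lambda;w)$ with
$$v=q^{d+1}([d+1]+1),\qquad k=q^d[d+1],\qquad \lambda=q^d[d],\qquad \mu-\nu=-q^d .$$

**Theorem B (Spence parameters).** Let $w\ge 3$. For all sufficiently large $d$ there is an $\mathrm{LSSD}(v,k,\lambda;w)$ with
$$v=\tfrac12\,3^{d+1}(3^{d+1}-1),\quad k=\tfrac12\,3^d(3^{d+1}+1),\quad \lambda=\tfrac12\,3^d(3^d+1),\quad \mu-\nu=3^d .$$

**Theorem C (Davis–Jedwab parameters).** For every $d\ge1$ there is an $\mathrm{LSSD}(v,k,\lambda;3)$ with
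$$v=\tfrac13\,2^{2d+4}(2^{2d+2}-1),\quad k=\tfrac13\,2^{2d+1}(2^{2d+3}+1),\quad \lambda=\tfrac13\,2^{2d+1}(2^{2d+1}+1),\quad \mu-\nu=2^{2d+1}.$$

**Theorem D.** For every $a\ge1$, the group $\mathbb Z_6^{4a}$ contains a linking system of difference sets with $4^a+1$ fibres.

Theorem A gives optimistic systems, and Theorems B and C give pessimistic ones. So both types occur, with non-Menon parameters and arbitrarily many fibres. Moreover $v$ can be odd, and $k/v$ can be arbitrarily small.

### The method

The designs of Wallis [18] and McFarland are block matrices, and each block carries a sign. A linked system needs all the signs to agree. The zero diagonal blocks are negative, whereas the blocks linked by Latin squares, as in [10, 11], are positive.

Elliptic quadratic forms give negative blocks, but only in batches whose size is a power of $q$. This cannot suffice, because each row has $[d+1]\equiv1\pmod q$ off-diagonal blocks. Our main step, Proposition 5.2(a), produces a negative batch of size prime to $q$. We then assemble the batches by Wilson's methods [19, 20].

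We use three external results.

**(E1)** (Wilson [20].) Let $\mathcal K$ be a set of integers $\ge2$ with $\gcd\{\kappa-1:\kappa\in\mathcal K\}=1$ and $\gcd\{\kappa(\kappa-1):\kappa\in\mathcal K\}=2$. Every sufficiently large finite set has a family of subsets ("lines"), with sizes in $\mathcal K$, such that any two points lie on exactly one line.

**(E2)** (A standard consequence of Weil's bound [13, Theorem 5.41].) Fix $n$ and $R$. Let $L$ be a sufficiently large finite field such that $L^*$ has a subgroup $C$ of index $n$. For any distinct $\alpha_1,\dots,\alpha_R\in L$ and any cosets $C_1,\dots,C_R$ of $C$, some $\xi\in L$ satisfies $\xi+\alpha_r\in C_r$ for all $r$.

**(E3)** (Barber–Kühn–Lo–Osthus–Taylor [1] together with Montgomery [15]; we need only this special case.) Fix $w$ and $n$, and let $m$ be sufficiently large. Suppose a $w$-partite graph has classes of size $m$, and each vertex has exactly $m-n$ neighbours in each other class. Then its edges can be partitioned into copies of $K_w$.

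For a statement $S$, we write $\mathbf 1[S]\in\{0,1\}$ for its truth value.

## 2. A criterion

The following is a variant of Kodalen's description by linked simplices.

**Lemma 2.1.** Let $X_1,\dots,X_w$ be orthogonal bases of a $v$-dimensional real or complex inner product space. Suppose that all their vectors have squared norm $N$, and that the vectors of each basis have the same sum. Let $\eta=\pm1$ and $r\ge2$. If all inner products between different bases lie in $\{\eta(r-1),-\eta\}$, then there is an $\mathrm{LSSD}(v,k,\lambda;w)$ with
$$k=\frac{v+\eta N}{r},\qquad k-\lambda=\frac{N^2}{r^2},\qquad \nu=\frac kr,\qquad \mu-\nu=\frac{\eta N}{r}.$$

*Proof.* Let $G_{ij}$ be the real matrix of inner products between $X_i$ and $X_j$. Then $G_{ij}^\top=G_{ji}$, $G_{ii}=NI$ and $G_{ij}G_{jh}=NG_{ih}$. Since the sums agree, $G_{ij}J=JG_{ij}=NJ$.

For $i\neq j$, the matrix $A_{ij}=(J+\eta G_{ij})/r$ has entries $0,1$ and row sums $k$. Also
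$$r^2A_{ij}A_{jh}=(v+2\eta N)J+NG_{ih}.$$
Now substitute $G_{ii}=NI$ if $h=i$, and $G_{ih}=\eta(rA_{ih}-J)$ otherwise. ∎

## 3. Tiles

In Sections 3–7, $F=\mathbb F_q$ with $q$ odd, and $\psi$ is a nontrivial additive character of $F$. All spaces are finite-dimensional.

**Definition.** A *tile of size $n$* consists of:

* a $w$-partite graph with classes $V_1,\dots,V_w$ and a sign on each edge;
* a complex inner product space $H$;
* for each vertex $a$, an $F$-space $E_a$, a set $K_a\subset E_a^*$ of nonzero, pairwise non-proportional linear forms, and vectors $b_{a,c,\delta}\in H$ for $c\in F^*$, $\delta\in K_a$.

For $y\in E_a$ put
$$u_a(y)=\sum_{c\in F^*}\sum_{\delta\in K_a}\psi(c\delta(y))\,b_{a,c,\delta}.$$
We require the following.

* **(T1)** For each $i$, the vectors $b_{a,c,\delta}$ with $a\in V_i$ form an orthonormal basis of $H$.
* **(T2)** Let $a,a'$ lie in different classes. Then $\langle u_a(y),u_{a'}(y')\rangle$ is always $0$ if $a,a'$ are non-adjacent. It always lies in $\{\eta(q-1),-\eta\}$ if they are joined by an edge of sign $\eta$.
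* **(T3)** There are exactly $n$ edges between any two classes, and $\sum_{a\in V_i}|K_a|=n$ for each $i$.

A family of vertices of tiles, with repetitions allowed, *fills* an $F$-space $E$ if each member $a$ can be given a linear map $\theta_a:E_a^*\to E^*$ so that the elements $c\,\theta_a(\delta)$ list $E^*\setminus\{0\}$ exactly once. Here $a$ runs over the family, $c\in F^*$ and $\delta\in K_a$.

A *placement* on a set $\mathcal M$ is a copy of a tile together with a map $\varphi$ from its vertices to $\mathcal M$. The map need not be injective. A vertex $a\in V_i$ *occupies* the position $(i,\varphi(a))$. An edge *covers* the pair of positions occupied by its ends.

**Lemma 3.1.** Suppose we have a family of placements on $\mathcal M$ such that the occupants of each position $(i,\alpha)$ fill $E$. Then a space of dimension $|\mathcal M||E|$ has orthogonal bases
$$X_i=\{u_{i,\alpha}(y):\alpha\in\mathcal M,\ y\in E\}\qquad(1\le i\le w),$$
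with squared norms $|E|$ and equal sums, having the following property. For $i\ne j$, the inner product $\langle u_{i,\alpha}(y),u_{j,\beta}(y')\rangle$ equals $\mathbf 1[\alpha=\beta]$ plus one term for each edge covering $(i,\alpha),(j,\beta)$. An edge of sign $\eta$ contributes $\eta(q-1)$ or $-\eta$.

*Proof.* Take the orthogonal sum of $\mathbb C^{\mathcal M}$, with standard basis $(e_\alpha)$, and the spaces $H$ of all the placements. Let $\theta_a^*:E\to E_a$ be dual to $\theta_a$, and put
$$u_{i,\alpha}(y)=e_\alpha+\sum_{a\text{ occupying }(i,\alpha)}u_a(\theta_a^*y).$$
By the filling condition and (T1),
$$u_{i,\alpha}(y)=\sum_{\delta\in E^*}\psi(\delta(y))\,b'_{i,\alpha,\delta},\tag{1}$$
where $b'_{i,\alpha,0}=e_\alpha$ and, for each $i$, the vectors $b'_{i,\alpha,\delta}$ form an orthonormal basis of the whole space. By orthogonality of characters, $X_i$ is an orthogonal basis with squared norms $|E|$ and sum $|E|\sum_\alpha e_\alpha$. The last assertion follows from (T2). ∎

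## 4. Tiles from quadratic forms

Let $B$ be an affine space of even dimension over $F$. Let $g$ be a polynomial function on $B$ of degree at most 2 with nondegenerate quadratic part. Put $\operatorname{sgn}g=1$ if this part is hyperbolic or $B$ is a point, and $\operatorname{sgn}g=-1$ if it is elliptic. The sign is multiplicative on orthogonal sums and is unchanged by nonzero scalar multiples.

Completing the square in the Gauss sum gives an element $z\in F$ such that
$$\sum_{x\in B}\psi(cg(x))=\operatorname{sgn}(g)\,|B|^{1/2}\psi(cz)\qquad\text{for all }c\in F^*.\tag{2}$$

**Definition.** A *flat system* consists of a nonempty subset $\Omega$ of an $F$-space $A$ and, for each $i=1,\dots,w$:

* a partition $\mathcal P_i$ of $\Omega$, with a subspace $T_P\le A$ satisfying $P+T_P=P$ for each $P\in\mathcal P_i$;
* functions $g_i:\Omega\to F$ and $\varepsilon_i:\Omega\to\{\pm1\}$.

A nonempty intersection $B=P\cap P'$ with $P\in\mathcal P_i$, $P'\in\mathcal P_j$ and $i\ne j$ is called an *$ij$-cell*. For every cell we require that:

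1. $B$ is an affine subspace of even dimension, and $|B|=|T_P||T_{P'}|$;
2. on $B$, the function $g_i-g_j$ has degree at most 2 and nondegenerate quadratic part;
3. $\varepsilon_i\varepsilon_j$ is constant on $B$.

The *sign* of $B$ is $\varepsilon_i\varepsilon_j\operatorname{sgn}((g_i-g_j)|_B)$.

The *product* of two flat systems is formed by taking Cartesian products of the sets, parts and subspaces, adding the functions $g_i$, and multiplying the functions $\varepsilon_i$. It is a flat system. Its cells are products of cells, and their signs multiply.

**Lemma 4.1.** A flat system gives a tile of size $|\Omega|$ with the following properties.

* Each $P\in\mathcal P_i$ gives $|T_P|$ vertices of $V_i$.
* The vertices given by $P\in\mathcal P_i$ and $P'\in\mathcal P_j$ are adjacent exactly when $P\cap P'$ is a cell, and these edges have the sign of that cell.
* If $P$ is an affine subspace, then for each of its vertices $a$, the set $K_a$ is an affine subspace of dimension $\dim P-\dim T_P$ not containing $0$.

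*Proof.* Let $H$ have orthonormal basis $e_{c,x}$ ($c\in F^*$, $x\in\Omega$). Let $V_i$ consist of the pairs $a=(P,\tau)$ with $P\in\mathcal P_i$ and $\tau\in T_P^*$. Extend each $\tau$ to a linear form on $A$.

Let $E_a$ be the space of affine functions $A\to F$ that are constant on cosets of $T_P$. Let $K_a$ consist of the evaluations $\delta_C$ at the cosets $C\subseteq P$ of $T_P$. These forms are distinct and all take the value 1 at the constant function 1. Hence they are nonzero and pairwise non-proportional. Evaluation depends affinely on the point, which gives the third property. Put
$$b_{a,c,\delta_C}=|T_P|^{-1/2}\sum_{x\in C}\varepsilon_i(x)\,\psi\big(c(g_i(x)+\tau(x))\big)\,e_{c,x}.$$
For fixed $c$ and $C$, as $\tau$ varies, these vectors form an orthonormal basis of the span of $\{e_{c,x}:x\in C\}$. This proves (T1).

For $y\in E_a$ we have
$$u_a(y)=|T_P|^{-1/2}\sum_{c\in F^*}\sum_{x\in P}\varepsilon_i(x)\,\psi\big(c(g_i+\tau+y)(x)\big)\,e_{c,x}.$$
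Disjoint parts give orthogonal vectors. Suppose $P\cap P'$ is a cell of sign $\eta$. Apply (2) to $g_i-g_j+\tau+y-\tau'-y'$ on this cell. The normalising factors cancel, and
$$\langle u_a(y),u_{a'}(y')\rangle=\eta\sum_{c\in F^*}\psi(cz)\in\{\eta(q-1),-\eta\}.$$
This proves (T2).

Finally, a cell $B$ gives $|B|$ edges, and a part $P$ gives $|P|$ forms in total. This proves (T3). ∎

## 5. Negative tiles

Let $U=F^2$, and let $N_0$ and $N_1$ be a hyperbolic and an elliptic form on $U$. Let $A$ be the space of tuples $x=(x_{ij})$, with one coordinate $x_{ij}\in U$ for each *ordered* pair $i\ne j$. A coordinate $x_{rs}$ *avoids* $i$ if $i\notin\{r,s\}$.

Suppose that for each $i$ we are given a function $\ell_i:A\to\mathbb F_2$ depending only on the coordinates that avoid $i$. Put
$$\Omega=\{x\in A:\ell_i(x)=1\text{ for some }i\}.$$
Define $\mathcal P_i$ as follows. Two points of $\Omega$ lie in the same part if they agree in all coordinates avoiding $i$ and, in case their common value of $\ell_i$ is $0$, also in all the coordinates $x_{is}$, $s\neq i$.

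If $\ell_i=0$ on $P\in\mathcal P_i$, put $T_P=0$. If $\ell_i=1$ on $P$, then all coordinates involving $i$ vary freely on $P$, and we let $T_P\cong U$ be the subspace belonging to any one of them.

Suppose also that for $i\neq j$ we are given a function $t_{ij}:\Omega\to\mathbb F_2$ that is constant on the parts of $\mathcal P_j$. Put
$$g_j(x)=\sum_{i\ne j}N_{t_{ij}(x)}(x_{ij}),\qquad \gamma_{ij}=\ell_it_{ij}+\ell_jt_{ji}\in\mathbb F_2 .$$

**Lemma 5.1.** These data satisfy conditions 1 and 2 for a flat system. On each $ij$-cell, $\gamma_{ij}$ is constant and $\operatorname{sgn}(g_i-g_j)=(-1)^{\gamma_{ij}}$.

*Proof.* Every coordinate other than $x_{ij},x_{ji}$ avoids $i$ or $j$, so it is constant on the cell. The coordinate $x_{ij}$ is constant if $\ell_i=0$, and $x_{ji}$ is constant if $\ell_j=0$.

If $\ell_i=1$, then changing $x_{ij}$ keeps a point in $\Omega$, in its $\mathcal P_i$-part and in its $\mathcal P_j$-part. The same holds for $x_{ji}$ if $\ell_j=1$. This gives condition 1.

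All $t_{ri}$ and $t_{rj}$ are constant on the cell. So on the cell
$$g_i-g_j=N_{t_{ji}}(x_{ji})-N_{t_{ij}}(x_{ij})+\text{constant}.$$
The remaining claims follow. ∎

**Proposition 5.2.** Let $w\geq3$ and $f=4w-6$. There are tiles $\mathcal T_1$ and $\mathcal T_2$, all of whose edges are negative, such that:

**(a)** the size $n_1$ of $\mathcal T_1$ is prime to $q$;

**(b)** the size $n_2$ of $\mathcal T_2$ is a power of $q$, and every set $K_a$ in $\mathcal T_2$ is an affine subspace of dimension $f$ not containing $0$.

*Proof.* (b) Take all $\ell_i=1$ and all $\varepsilon_i=1$, and let $t_{ij}=\mathbf 1[i<j]$. Then $\Omega=A$ and all $\gamma_{ij}=1$. Each part is an affine subspace of dimension $4(w-1)$. Apply Lemmas 5.1 and 4.1.

(a) We first build a flat system in which the $12$-cells are negative and all other cells are positive. Below, $h$ and $l$ denote distinct indices $\ge3$. Put
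$$\xi=\mathbf 1[x_{12}\ne0],\qquad \zeta=\mathbf 1[x_{21}\ne0],$$
regarded as elements of $\mathbb F_2$. For $i=1,2$, let $\ell_i(x)=1$ exactly when all coordinates avoiding $i$ are zero. Let $\ell_h=\xi+\zeta$. Define
$$t_{12}=1+(1+\ell_2)\zeta,\quad t_{21}=(1+\ell_1)(1+\xi),\quad t_{1h}=\xi,\quad t_{2h}=\zeta,\quad t_{h1}=1,$$
and let all other $t_{ij}$ be $0$.

The function $t_{12}$ is constant on the parts of $\mathcal P_2$, because $x_{21}$ is constant on those parts where $\ell_2=0$. The same argument applies to $t_{21}$. The functions $t_{1h}$ and $t_{2h}$ depend only on coordinates avoiding $h$. So Lemma 5.1 applies. We have $\gamma_{hl}=0$, and the other values are as follows.

| $(\ell_1,\ell_2)$ | $\gamma_{12}$ | $\gamma_{1h}$ | $\gamma_{2h}$ |
|---|---|---|---|
| $(1,1)$ | $1$ | $\zeta$ | $\zeta$ |
| $(1,0)$ | $1+\zeta$ | $\zeta$ | $0$ |
| $(0,1)$ | $1+\xi$ | $\xi+\zeta$ | $\zeta$ |
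| $(0,0)$ | $0$ | $\xi+\zeta$ | $0$ |

In the last row, membership of $\Omega$ forces $\xi+\zeta=1$. Therefore
$$\gamma_{12}+\gamma_{1h}+\gamma_{2h}=1\quad\text{on all of }\Omega .$$
Set $\varepsilon_1=(-1)^{\gamma_{13}}$, $\varepsilon_2=(-1)^{\gamma_{23}}$ and $\varepsilon_h=1$. Then $\varepsilon_1\varepsilon_2=-(-1)^{\gamma_{12}}$, while $\varepsilon_i\varepsilon_j=(-1)^{\gamma_{ij}}$ for every other pair. So condition 3 holds, and exactly the $12$-cells are negative.

Next we count $\Omega$. Its complement in $A$ is defined by $\xi=\zeta$ and $\ell_1=\ell_2=0$. Let $A'$ be the space of the coordinates other than $x_{12},x_{21}$. The conditions $\ell_1=1$ and $\ell_2=1$ define nonzero subspaces $A_1,A_2\le A'$ with $A_1\cap A_2=0$. Hence
$$|A\setminus\Omega|=\big(1+(q^2-1)^2\big)\big(|A'|-|A_1|-|A_2|+1\big)\equiv2\pmod q,$$
and $|\Omega|\equiv-2\pmod q$.

By relabelling, there is such a system for every pair $\{i,j\}$ in place of $\{1,2\}$. In the product of these $\binom w2$ systems, every cell is negative. The size of the product is congruent to $(-2)^{\binom w2}$ modulo $q$. This is prime to $q$ because $q$ is odd. Apply Lemma 4.1. ∎

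## 6. Proof of Theorem A

We need (E2) in the following form.

**(E2′)** Fix $n$ and $R$, and let $L$ and $C$ be as in (E2), with $L$ sufficiently large. Given $R$ nonzero, pairwise non-proportional linear forms $\phi_r$ on an $L$-space, some vector $z$ has each $\phi_r(z)$ in a prescribed coset of $C$.

To see this, choose $z_1$ with all $\phi_r(z_1)\ne0$. Then choose $z_0$ with the ratios $\phi_r(z_0)/\phi_r(z_1)$ distinct. Each choice only has to avoid boundedly many hyperplanes. Now apply (E2) along the line $z_0+\xi z_1$.

**Lemma 6.1.** Let $\mathcal T$ be a tile of size $n$, and let $\kappa\equiv1\pmod n$ be a sufficiently large prime power. There is a family of placements of $\mathcal T$ on a set of size $\kappa$ such that:

* for $i\neq j$, the pair $(i,\alpha),(j,\beta)$ is covered exactly once if $\alpha\ne\beta$, and is not covered if $\alpha=\beta$;
* each vertex of $V_i$ occupies each position $(i,\alpha)$ exactly $(\kappa-1)/n$ times.

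*Proof.* Let $C\le\mathbb F_\kappa^*$ have index $n$. By (E2′) we can assign $z_a\in\mathbb F_\kappa$ to the vertices so that, for all $i<j$, the $n$ differences $z_a-z_{a'}$ along the edges from $V_i$ to $V_j$ represent all cosets of $C$. Use the maps $a\mapsto\gamma z_a+\beta$ with $\gamma\in C$ and $\beta\in\mathbb F_\kappa$. ∎

**Lemma 6.2.** There is an $e\ge f$ with $n_1\mid[e]$ such that, for each $i$, the family consisting of $[e]/n_1$ copies of each vertex in the class $V_i$ of $\mathcal T_1$ fills $F^e$.

*Proof.* Since $n_1$ is prime to $q$, there are arbitrarily large $e$ with $q^e\equiv1\pmod{n_1(q-1)}$. Put $L=\mathbb F_{q^e}$. The subgroup $C\le L^*$ of index $n_1$ contains $F^*$.

The sets $K_a$ ($a\in V_i$) give $n_1$ pairwise non-proportional vectors $\delta$ in $W=\bigoplus_{a\in V_i}E_a^*$. The maps $\theta\mapsto\theta(\delta)$ are pairwise non-proportional $L$-linear forms on $\operatorname{Hom}_F(W,L)$. By (E2′), for large $e$ there is a $\theta$ for which the elements $\theta(\delta)$ represent all cosets of $C$.

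Identify $L$ with $(F^e)^*$. Use the maps $\gamma\theta$, where $\gamma$ runs through the $[e]/n_1$ representatives of $C/F^*$. ∎

By the *points* of a vector space we now mean its one-dimensional subspaces. An *$f$-flat* is the set of $q^f$ points spanned by the vectors of an $f$-dimensional affine subspace not containing $0$. Part (a) of the next lemma is Beutelspacher's construction [2], and it holds for even $q$ too.

**Lemma 6.3.** Let $V$ be an $\mathbb F_q$-space of dimension $D\ge e$.

**(a)** Suppose $W\le V$ has dimension at least $e$ and codimension divisible by $e$. Then the points outside $W$ can be partitioned into $e$-dimensional subspaces.

**(b)** Suppose $e\ge f$, $t\ge0$, and $[D]-t[e]$ is a nonnegative multiple of $q^{2e}$. Then the points of $V$ can be partitioned into $t$ subspaces of dimension $e$ and some $f$-flats.

*Proof.* (a) By induction it suffices to treat codimension $e$. Identify $W$ with an extension field $L$, and $V$ with $L\oplus S$ for an $e$-dimensional subspace $S\le L$. The subspaces $\{(\beta x,x):x\in S\}$, for $\beta\in L$, partition the points outside $W$.

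(b) Choose $W$ of dimension $r$, where $e\le r<2e$ and $r\equiv D\pmod e$, and apply (a).

At each step of that construction, fix an $f$-dimensional subspace $L_0\le L$ and group the subspaces according to the coset $\beta+L_0$. Each group has $q^f$ members. The points it covers are also partitioned by the $f$-flats $(\beta x+L_0x,\,x)$, where $x$ runs through representatives of the points of $S$.

Inside $W$, take one more $e$-dimensional subspace. Extend it to $W$ one dimension at a time. Each step adds a flat of dimension at least $e$, which splits into $f$-flats.

We now have a partition into $f$-flats and $t_0$ subspaces, where
$$[D]-t_0[e]=[r]-[e]<q^{2e}.$$
By replacing groups with flats, we can obtain any number of subspaces between $1$ and $t_0$ that is congruent to $1$ modulo $q^f$.

It remains to check that $t$ is such a number. We have $t[e]\equiv[D]\equiv[e]\pmod{q^e}$, so $t\equiv1\pmod{q^e}$. If $[D]-t[e]\ge q^{2e}$, then $t<t_0$. If $[D]=t[e]$, then $e\mid D$, so $r=e$ and $t=t_0$. ∎

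**Proof of Theorem A.** Fix $e$ as in Lemma 6.2. Let $\mathcal K_1$ be the set of prime powers congruent to $1$ modulo $[e]$ that are large enough for Lemma 6.1 to apply to $\mathcal T_1$. Define $\mathcal K_2$ in the same way for $\mathcal T_2$, with modulus $n_2q^{2e}$.

We check the hypotheses of (E1) for $\mathcal K=\mathcal K_1\cup\mathcal K_2$. Let $p$ be the characteristic of $F$. By Dirichlet's theorem:

* $\mathcal K_2$ contains a prime congruent to $-1$ modulo $4$;
* for each odd prime $p'\ne p$, $\mathcal K_2$ contains a prime congruent to $-1$ modulo $p'$;
* $\mathcal K_1$ contains a prime congruent to $-1$ modulo $p$, since $p\nmid[e]$.

Thus $\gcd\{\kappa(\kappa-1)\}=2$. Also $\mathcal K_2$ contains a power of 2. So $\gcd\{\kappa-1\}$ is an odd divisor of 2, and equals 1.

For large $d$, (E1) therefore applies to a set $\mathcal M$ of size $[d+1]+1$. Give each line a type $s\in\{1,2\}$ such that its size lies in $\mathcal K_s$. On that line, put the placements of $\mathcal T_s$ from Lemma 6.1. For $i\neq j$, each pair $(i,\alpha),(j,\beta)$ with $\alpha\ne\beta$ is now covered by exactly one edge, and this edge is negative. No pair with $\alpha=\beta$ is covered.

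Fix a position $(i,\alpha)$, and sum $\kappa-1$ over the lines through $\alpha$, where $\kappa$ is the size of the line. The lines of type 1 contribute $t[e]$ for some $t\geq0$. Those of type 2 contribute a multiple $R$ of $q^{2e}$. In total,
$$t[e]+R=|\mathcal M|-1=[d+1].$$
The occupants of $(i,\alpha)$ are $t$ copies of the family in Lemma 6.2, together with $R/q^f$ vertices of copies of $\mathcal T_2$. Each set $K_a$ of $\mathcal T_2$ can be mapped linearly onto any $f$-dimensional affine subspace not containing $0$. So Lemma 6.3(b), applied to $E^*$, shows that the occupants fill $E=F^{d+1}$.

Lemma 3.1 now gives $w$ bases. Inner products between different bases equal $1$ when $\alpha=\beta$, and lie in $\{1,1-q\}$ when $\alpha\neq\beta$. Apply Lemma 2.1 with $\eta=-1$, $r=q$ and $N=q^{d+1}$. ∎

## 7. Proof of Theorem B

Here $q=3$. Since fibres can be deleted, we may assume $w\ge4$. This time we need negative edges on the diagonal only.

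**Lemma 7.1.** There is a tile with exactly one negative edge, and this edge joins $V_1$ to $V_2$.

*Proof.* We construct a flat system. Again $h$ and $l$ denote distinct indices $\ge3$. The index $t$ runs over $0,\dots,21$ and is read modulo 22.

*The space $X$.* Let $X=F^4=\mathbb F_9^2$, and let $S_2,S_4,\dots,S_{20}$ be its ten one-dimensional $\mathbb F_9$-subspaces. Put $S_t=0$ for $t=0$ and for odd $t$. For even $t$, choose a linear projection $\pi_t:X\to S_t$ that kills $S_{t-2}$.

Define $\chi_t:X\to\{0,1\}$ as follows. For $t=0,2,\dots,18$ it is the indicator of $S_t$. For $t=20$ it is the indicator of $X\setminus S_{20}$. For odd $t$ it is zero. Each $\chi_t$ is constant on the cosets of $S_t$.

Let $\Phi_t\in\{0,1\}$ be $\chi_0+\dots+\chi_t$ reduced modulo 2. A nonzero vector lies in exactly one of the ten subspaces, and zero lies in all ten. Hence $\Phi_{21}=0$.

*The set $\Omega$.* Let $Y_{t,h}$ be a space of dimension $2+\dim S_t$. Put $Y_t=\bigoplus_hY_{t,h}$ and $Y=\bigoplus_tY_t$. Let $C_j$ be the set of $y\in Y$ whose support $\{t:y_t\ne0\}$ equals
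$$\{0,\dots,j-1\}\quad(0\le j\le22),\qquad \{j-22,\dots,21\}\quad(22\le j\le44).$$
Thus $C_0=C_{44}=\{0\}$, and we read $j$ modulo 44. The set $\Lambda_j=C_j\cup C_{j+1}$ is a union of cosets of $Y_t$, where $t=j\bmod22$.

Let $Z=\bigoplus_{\{h,l\}}Z_{hl}$, with each $Z_{hl}=F^4$. Put
$$\Omega=X\times\Big(\bigcup_jC_j\Big)\times Z .$$
For each $(x,y,z)\in\Omega$, the vector $y$ lies in exactly one $\Lambda_{j_1}$ with $j_1$ even, and in exactly one $\Lambda_{j_2}$ with $j_2$ odd. We take $0\le j_1,j_2\le43$, and then $j_2\equiv j_1\pm1\pmod{44}$. For $i=1,2$ put
$$t_i=j_i\bmod22,\qquad \sigma_i=\mathbf 1[\,j_i\le21\text{ and }z=0\,].$$

*The partitions.* The parts through a given point are as follows.

* In $\mathcal P_1$, take its coset of $S_{t_1}\oplus Y_{t_1}$, with $T_P=S_{t_1}$.
* In $\mathcal P_2$, take its coset of $X\oplus Y_{t_2}$, with $T_P=0$.
* In $\mathcal P_h$, intersect $\Omega$ with its coset of $\bigoplus_tY_{t,h}\oplus\bigoplus_lZ_{hl}$. Let $T_P$ be a two-dimensional subspace of one of the $Z_{hl}$.

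The $12$-, $1h$-, $2h$- and $hl$-cells are cosets of $S_{t_1}$, $Y_{t_1,h}$, $Y_{t_2,h}$ and $Z_{hl}$, respectively. So condition 1 holds.

*The functions.* Choose coordinates $u_1,u_2,\dots$ on each of the spaces $S_t$, $Y_{t,h}$, $Z_{hl}$. For $s\in\{0,1\}$ put
$$Q_s=su_1^2+u_1u_2\ \ (+\,u_3u_4\text{ in dimension }4),\qquad Q'=-u_2^2 .$$
On a zero space these forms are $0$. On the other spaces, for $s,s'\in\{0,1\}$, the form $Q_s+s'Q'$ is nondegenerate of sign $(-1)^{ss'}$. Indeed, its binary part has discriminant $1+ss'\in\mathbb F_3$. Define
$$
\begin{aligned}
g_1&=\sum_hQ_{\sigma_1}(y_{t_1,h})+Q_{\sigma_1\chi_{t_1}(x)}(\pi_{t_1}x), &\varepsilon_1&=(-1)^{\sigma_1\Phi_{t_1}(x)},\\
g_2&=\sum_hQ_{\sigma_2}(y_{t_2,h})-Q'(\pi_{t_2+1}x), &\varepsilon_2&=(-1)^{\sigma_2\Phi_{t_2}(x)},\\
g_h&=-\sum_t\Phi_t(x)\,Q'(y_{t,h})+\sum_{l>h}Q_0(z_{hl}), &\varepsilon_h&=1 .
\end{aligned}
$$

*The signs.* We check conditions 2 and 3 and compute the sign of each cell.

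* On an $hl$-cell, the quadratic part is $\pm Q_0$. The cell is positive.
* On an $ih$-cell with $i\in\{1,2\}$, the quadratic part is $Q_{\sigma_i}+\Phi_{t_i}(x)Q'$. Its sign is the constant $\varepsilon_i$, so the cell is positive.
* On a $12$-cell with $j_2=j_1+1$, we have $\varepsilon_1=\varepsilon_2$. The function $g_2$ is constant, since $\pi_{t_1+2}$ kills $S_{t_1}$. The quadratic part is $Q_0$ or $Q_1$, so the cell is positive.
* On a $12$-cell with $j_2\equiv j_1-1$, put $s=\sigma_1\chi_{t_1}(x)$. This is constant on the cell, and $\varepsilon_1\varepsilon_2=(-1)^s$. (For $j_1=22$ this uses $\Phi_{21}=0$.) If $t_1\ne0$, the quadratic part is $Q_s+Q'$, so the cell is positive. If $t_1=0$, the cell is a single point and has sign $(-1)^s$.

Thus a negative cell must have $j_1=0$, $y\in C_0$, $z=0$ and $x=0$. So the origin is the only negative cell. Both parts that meet there have $T_P=0$. Lemma 4.1 completes the proof. ∎

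**Proof of Theorem B.** For each pair $\{i,j\}$, take a relabelled copy of the tile in Lemma 7.1 whose negative edge joins $V_i$ to $V_j$. Let $\mathcal T$ be the disjoint union of these tiles, using the orthogonal sum of their spaces. Let $n$ be its size.

Label the ends of the negative edges by $0$, and all other vertices by distinct powers of 3. For fixed $i\neq j$, the label differences along the $n$ edges from $V_i$ to $V_j$ are distinct integers. This follows from uniqueness of balanced ternary expansions, because each constituent tile has only two vertices labelled $0$, and they lie in different classes. The difference $0$ belongs to the negative edge.

Let $m=[d+1]$ be so large that these differences remain distinct modulo $m$. Place $\mathcal T$ on $\mathcal M=\mathbb Z_m$ using all $m$ translates of the labelling. No pair of positions is covered twice. The negative edges cover exactly the pairs $(i,\alpha),(j,\alpha)$.

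The uncovered pairs form a $w$-partite graph in which each vertex has $m-n$ neighbours in each other class. By (E3), for large $d$ it splits into copies of $K_w$. On each copy, place the tile given by the one-point flat system with all $\varepsilon_i=1$. This tile is a $K_w$ with positive edges and one form at each vertex.

Each position $(i,\alpha)$ is occupied once by each vertex of the class $V_i$ of $\mathcal T$, and by $m-n$ vertices of one-point tiles. Put $E=F^{d+1}$. For large $d$ we can embed $\bigoplus_{a\in V_i}E_a^*$ in $E^*$, and the sets $K_a$ then account for $n$ distinct points. Assign the other $m-n$ points to the one-point tiles. So the occupants fill $E$.

In Lemma 3.1, the inner products between different bases lie in $\{2,-1\}$ when $\alpha\ne\beta$. When $\alpha=\beta$, they lie in $1+\{-2,1\}=\{-1,2\}$. Apply Lemma 2.1 with $\eta=1$, $r=3$ and $N=3^{d+1}$. ∎

## 8. Proof of Theorem C

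Let $E=\mathbb F_2^{2d+3}$, $N=|E|$ and $M=(N-2)/3\ge10$.

Apply Lemma 6.3(a) to $E^*$, with $e=2$ and $\dim W=3$. Take one more two-dimensional subspace inside $W$. This partitions $E^*\setminus\{0\}$ into $M-1$ triples $\{\delta,\delta',\delta+\delta'\}$ and a set $\{\delta_1,\delta_2,\delta_3,\delta_4\}$. The only linear relation among the $\delta_r$ is that their sum is zero.

In $\mathbb R^4$, let $B_1$ and $B_2$ be the sets of $\pm1$-vectors with an even and an odd number of minus signs, respectively. Let $B_3$ consist of the standard basis vectors multiplied by $\pm2$. Each $B_i$ consists of four orthogonal vectors of length 2 and their negatives. So there are orthogonal maps $R_i$ with $R_iB_1=B_i$. Vectors from different $B_i$ have inner product $\pm2$. For $y\in E$ put
$$s(y)=\big((-1)^{\delta_r(y)}\big)_{r=1}^4\in B_1 .$$

Take an idempotent Latin square of order $M$; these exist for every order other than 2. Let $\mathcal L$ be the set of its off-diagonal (row, column, symbol) triples. In any two coordinates of $\mathcal L$, every ordered pair of distinct symbols occurs once, and no pair of equal symbols occurs.

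For each $i\in\{1,2,3\}$ and each symbol $\alpha$, exactly $M-1$ elements $\tau\in\mathcal L$ have $\tau_i=\alpha$. Match them with the $M-1$ triples of forms. If $\tau$ is matched with $\{\delta,\delta',\delta+\delta'\}$, put
$$s_{i,\tau}(y)=\big((-1)^{\delta(y)},(-1)^{\delta'(y)},(-1)^{\delta(y)+\delta'(y)}\big)\in\mathbb R^3 .$$
Any two vectors of this form have inner product $3$ or $-1$.

Work in $\mathbb R^M\oplus\bigoplus_\alpha\mathbb R^4\oplus\bigoplus_{\tau\in\mathcal L}\mathbb R^3$, which has dimension $MN$. With superscripts indicating the summand, define
$$u_{i,\alpha}(y)=e_\alpha+(R_is(y))^{(\alpha)}+\sum_{\tau:\ \tau_i=\alpha}s_{i,\tau}(y)^{(\tau)} .$$
These vectors have the form (1). So for each $i$ they form an orthogonal basis with squared norms $N$ and sum $N\sum_\alpha e_\alpha$.

Let $i\ne j$. If $\alpha=\beta$, then $\langle u_{i,\alpha}(y),u_{j,\beta}(y')\rangle=1\pm2$. If $\alpha\ne\beta$, the two vectors share exactly one summand, which is a copy of $\mathbb R^3$. In both cases the inner product is $3$ or $-1$. Apply Lemma 2.1 with $\eta=1$ and $r=4$. ∎

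For $d=1$ this gives an $\mathrm{LSSD}(320,88,24;3)$ with $(\mu,\nu)=(30,22)$.

## 9. Proof of Theorem D

A *linking system of difference sets* with $w$ fibres [7, 9] is a family of $(v,k,\lambda)$-difference sets $D_{ij}=D_{ji}^{(-1)}$ in a group $G$ such that
$$D_{ij}D_{jh}=(\mu-\nu)D_{ih}+\nu G\quad\text{in }\mathbb Z[G]$$
for all distinct $i,j,h\in\{1,\dots,w\}$. The proof combines the Menon–Dillon product of Hadamard difference sets (see [8]) with the use of nets by Wocjan and Beth [21].

The set $\{(x,0),(0,x),(x,x):x\ne0\}$ is a $(36,15,6)$-difference set in $\mathbb Z_6^2$. Take its $\pm1$ indicator and form the $a$-th tensor power. With $H=\mathbb Z_6^{2a}$ and $n=|H|$, this gives $b\in\mathbb Z[H]$ with coefficients $\pm1$ and $bb^{(-1)}=n$.

Identify $H$ with the additive group of the ring $\mathbb F_{4^a}\times\mathbb F_{9^a}$. Choose $4^a$ elements $c_i$ of this ring whose pairwise differences are units. In $G=H\times H$, the subgroups $\{(x,c_ix):x\in H\}$ and $0\times H$ are $4^a+1$ copies $H_i$ of $H$, and any two of them are complementary.

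Let $b_i\in\mathbb Z[H_i]$ be the copy of $b$. For $i\ne j$ put $B_{ij}=b_ib_j^{(-1)}$. Since $G=H_i\oplus H_j$, every element of $G$ has coefficient $\pm1$ in $B_{ij}$. The coefficients sum to $n$. For distinct $i,j,h$,
$$B_{ij}^{(-1)}=B_{ji},\qquad B_{ij}B_{ji}=n^2,\qquad B_{ij}B_{jh}=nB_{ih}.$$
Hence the subsets $D_{ij}=(G-B_{ij})/2$ satisfy
$$D_{ij}D_{ij}^{(-1)}=\frac{n^2}4+\frac{n^2-2n}4\,G,\qquad D_{ij}D_{jh}=-\frac n2\,D_{ih}+\frac{n^2-n}4\,G .$$
They form the required linking system. ∎

## 10. What remains open

The thresholds for $d$ in Theorems A and B are very large, so small cases such as $(45,12,3)$ are not decided here. McFarland parameters with even $q>2$ are also left open, because the tile constructed in Proposition 5.2(a) has even size when $q$ is even. Finally, we do not know whether Davis–Jedwab parameters allow more than three fibres.
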